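# A short proof of the sharp mass threshold for the Riesz liquid drop near the Coulomb exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Zhang extended the Chodosh–Gianocca classification of liquid-drop minimizers in $\mathbb R^3$ from the Coulomb kernel to the kernels $|x-y|^{-s}$ with $s$ near $1$. We give a short elementary proof of their theorem. The second variation of the Riesz energy, the selection principle and the regularity theory for almost minimizers are replaced by one explicit test field in the definition of perimeter, together with the fact that the Coulomb threshold $3.51\ldots$ is less than $4$.

## 1. Introduction

For $0<s<3$ and a measurable set $E\subset\mathbb R^3$ of finite volume, let
$$
\mathcal E_s(E)=P(E)+D_s(E),\qquad D_s(E)=\frac12\iint_{E\times E}\frac{dx\,dy}{|x-y|^s},
$$
where
$$
P(E)=\sup\Big\{\int_E\operatorname{div}X\,dx:\ X\in C_c^1(\mathbb R^3;\mathbb R^3),\ |X|\le1\Big\}
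$$
is the perimeter. Put $e_s(m)=\inf\{\mathcal E_s(E):|E|=m\}$. A *minimizer* is a set attaining $e_s(|E|)$. Sets are identified up to null sets.

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $B=B_1$ and $\omega=|B|=4\pi/3$. Dilations act by
$$
P(tE)=t^2P(E),\qquad D_s(tE)=t^{6-s}D_s(E). \tag{1}
$$
Let $b_s(m)$ be the energy of a ball of volume $m=\omega R^3$. By (1),
$$
b_s(m)-2b_s(m/2)=R^2\Big[(1-2^{(s-3)/3})D_s(B)R^{4-s}-4\pi(2^{1/3}-1)\Big]. \tag{2}
$$
This expression has a unique positive zero $m=m_*(s)$ and is positive for larger $m$. The function $m_*$ is continuous, and $D_1(B)=16\pi^2/15$ gives
$$
m_*(1)=5\,\frac{2^{1/3}-1}{1-2^{-2/3}}=3.51\ldots
$$

**Theorem 1** (Gao–Zhang [GZ, Theorem 1.1]). *There is $\varepsilon_0>0$ such that, for $|s-1|<\varepsilon_0$ and $m>0$, the infimum $e_s(m)$ is attained if and only if $m\le m_*(s)$. For these $m$, the minimizers are exactly the balls of volume $m$. In particular, $\sup\{m:e_s(m)=b_s(m)\}=m_*(s)$.*

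### Previous results

Balls are the unique minimizers for small $m$ [KM, J, BC, FFMMM]. For $s\le2$ there is no minimizer for large $m$ [KM, LO, FKN, FN]. The sharp threshold for small $s$ is due to Bonacini and Cristoferi [BC]. The proof of Theorem 1 in [GZ] starts from the following two theorems, and so does ours.

**Theorem A** (Chodosh–Gianocca [CG, Theorem 1.1]). *Let $s=1$. For $m\le m_*(1)$, balls are the unique minimizers of volume $m$. For $m>m_*(1)$, there is no minimizer.*

**Theorem B** (Frank–Nam [FN, Theorem 1]). *For $0<s<3$ and $0<m\le m_*(s)$, the infimum $e_s(m)$ is attained.*

Neither theorem gives the shape of minimizers, or nonexistence, for any $s\ne1$. Given compactness, Theorem A shows that minimizers approach a ball as $s\to1$. The difficulty is to show that they are eventually equal to a ball.

The proof in [GZ], which is the only one we know of, does this in three stages.

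1. It diagonalizes the second variation of $D_s$ by the Funk–Hecke formula, and proves a second-order expansion for radial graphs that is uniform in $s$.
2. It applies the selection principle of [CL]. This requires a penalized problem, a volume-fixing flow and an existence proof.
3. It uses $\varepsilon$-regularity for almost minimizers of perimeter to show that the selected sets are radial graphs.

The local minimality results of [BC, FFMMM] also rest on second variations and regularity theory.

### What is new

The contribution of this paper is a proof that needs none of these three stages. We compare both terms of the energy with the single quantity
$$
W(F)=\int_{F\triangle B}\big||x|-1\big|\,dx .
$$
Rescale a set of volume $m$ to a set $F$ of volume $\omega$, suitably centered, and suppose that it differs from $B$ only in a thin annulus.

- Compared with the ball, the perimeter rises by at least $(4-o(1))W(F)$. This holds for arbitrary sets of finite perimeter, and is proved with an explicit test field (Proposition 2).
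- For $s$ near $1$, the rescaled repulsion falls by at most $(m+o(1))W(F)$. This uses only positive definiteness and Newton's theorem (Lemma 3).

Since $m_*(1)<4$, the ball has lower energy. The compactness step is also shorter: divergence of the harmonic series bounds the diameter and the mass at once, so the planar slicing argument of [GZ] is not needed.

No result of [GZ] is used. As in [GZ], the number $\varepsilon_0$ is not explicit. We do not reprove the additional results of that paper on local stability and minimizing sequences.

### Credit for ideas

Discarding the positive quadratic term in Lemma 3 is Julin's idea from the small-mass Coulomb problem [J]. The excess $\beta$ below comes from Fusco and Julin [FJ]. For $C^1$-small radial graphs, Proposition 2 is essentially Fuglede's computation [Fu]. Fuglede-type estimates for sets of finite perimeter were recently proved by Hensel and Laux [HL], using a calibration, and by Figalli and Zhang [FZ]. We use none of these estimates, and prove directly the inequality with the constant we need. Section 3 follows the density and linear-growth arguments of [KM, LO]. The passage to the limit $s\to1$ is as in [GZ], and the final scaling argument is as in [BC, FN].

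### Standard tools

We use the following textbook facts about perimeter [M, Chapters 12–15]:

- compactness and lower semicontinuity;
- approximation, in measure and in perimeter, by smooth superlevel sets of mollifications of the indicator function;
- the isoperimetric inequality $P(A)\ge3\omega^{1/3}|A|^{2/3}$ for $0<|A|<\infty$, with equality only for balls;
- the cutting formula: if $P(A)<\infty$ and $w(r)=|A\cap B_r(x)|$, then
$$
P(A\cap B_r(x))+P(A\setminus B_r(x))=P(A)+2w'(r)\quad\text{for a.e. }r>0. \tag{3}
$$

We also use the elementary bounds
$$
|z|^{-s}\le\max\{1,|z|^{-2}\}\quad(0<s\le2),\qquad
\int_G\max\{1,|x-y|^{-2}\}\,dy\le|G|+4\pi. \tag{4}
$$

## 2. Two inequalities near the ball

In this section we write $x=r\theta$ with $r=|x|$ and $\theta\in\mathbb S^2$, and $f=1_F-1_B$. Thus $W(F)=\int f\,(r-1)\,dx$, and the integrand is nonnegative.

**Proposition 2.** *For every $\kappa<4$ there is $\eta\in(0,1)$ with the following property. If $F$ has finite perimeter and*
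$$
|F|=\omega,\qquad\int_F\frac{x}{|x|}\,dx=0,\qquad B_{1-\eta}\subset F\subset B_{1+\eta}, \tag{5}
$$
*then $P(F)-P(B)\ge\kappa\,W(F)$.*

*Proof.* Throughout, $\eta$ is small, $C$ denotes absolute constants, and $\|\cdot\|$ is the norm of $L^2(\mathbb S^2)$. Put
$$
u(\theta)=\int_0^\infty f(r\theta)\,r^2\,dr,\qquad \beta=P(F)-\int_F\frac2r\,dx .
$$
Then $|u|\le C\eta$. Since $P(B)=\int_B(2/r)\,dx$ and $\int f=0$,
$$
P(F)-P(B)=\beta-2\int f\,\frac{r-1}{r}\,dx\ \ge\ \beta-(2+C\eta)W(F). \tag{6}
$$
We shall prove
$$
\beta\ge(3-C\eta)\|u\|^2 \tag{7}
$$
and
$$
W(F)\le\big(\tfrac12+C\eta\big)\|u\|^2+C\eta^2\beta. \tag{8}
$$
Together these give $\beta\ge(6-C\eta)W(F)$. Then (6) gives $P(F)-P(B)\ge(4-C\eta)W(F)$, as required.

*Proof of (7).* The first two conditions in (5) say that $\int_{\mathbb S^2}u=0$ and $\int_{\mathbb S^2}\theta\,u=0$. So $u$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. All other eigenvalues of $-\Delta_{\mathbb S^2}$ are at least $6$. Let $\varphi\in H^2(\mathbb S^2)$ solve $-\Delta_{\mathbb S^2}\varphi=6u$, and let $q=\nabla_{\mathbb S^2}\varphi$. Then
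$$
\|q\|^2\le6\|u\|^2 .
$$
The Green function of the sphere is $-\frac1{2\pi}\log|\theta-\xi|$, so we also have
$$
|q(\theta)|\le\frac3\pi\int_{\mathbb S^2}\frac{|u(\xi)|}{|\theta-\xi|}\,d\xi\le C\eta .
$$

Set $a=\frac12+3\eta$ and define
$$
X(r\theta)=\big(1-a|q(\theta)|^2\big)\,\theta-r\,q(\theta).
$$
Since $q\perp\theta$,
$$
|X|^2=1-\big(2a-r^2-a^2|q|^2\big)|q|^2 .
$$
For $r\le1+2\eta$ the bracket is at least $2\eta-C\eta^2\ge0$. Hence $|X|\le1$ on $B_{1+2\eta}$.

Since $q\in H^1\cap L^\infty$ and $1/r$ is locally integrable, $X$ belongs to $W^{1,1}(B_{1+2\eta})$. Its divergence is
$$
\operatorname{div}X=\frac2r-\frac{2a|q|^2}{r}+6u .
$$
Mollifying $X$ and cutting it off outside a neighborhood of $\overline{B_{1+\eta}}$, we obtain $P(F)\ge\int_F\operatorname{div}X\,dx$ from the definition of perimeter. In polar coordinates,
$$
\int_Fu\,dx=\int_{\mathbb S^2}u\,\big(\tfrac13+u\big)\,d\theta=\|u\|^2,
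\qquad
\int_F\frac{2|q|^2}{r}\,dx\le(1+\eta)^2\|q\|^2 .
$$
Therefore $\beta\ge6\big(1-a(1+\eta)^2\big)\|u\|^2$, which gives (7).

*Proof of (8).* Here we use only the inclusions in (5). Standard approximation gives smooth open sets between $B_{1-2\eta}$ and $B_{1+2\eta}$ that converge to $F$ in measure and in perimeter. The quantities $W$, $\|u\|$ and $\beta$ converge along this approximation. So it suffices to prove (8) for a smooth open set $F$ with $B_{1-2\eta}\subset F\subset B_{1+2\eta}$.

Let $\nu$ be its outer normal. By the divergence theorem,
$$
\beta=\int_{\partial F}(1-\nu\cdot\theta)\,d\mathcal H^2 .
$$
Hence the part of $\partial F$ where $\nu\cdot\theta\le0$ has area at most $\beta$. Its radial projection $Z\subset\mathbb S^2$ therefore has area at most $C\beta$. Write
$$
W(F)=\int_{\mathbb S^2}g\,d\theta,\qquad g(\theta)=\int_0^\infty f(r\theta)(r-1)\,r^2\,dr .
$$
Since $g\le C\eta^2$, the directions in $Z$ contribute at most $C\eta^2\beta$.

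If $\theta\notin Z$, the ray in direction $\theta$ exits $F$ transversally whenever it meets $\partial F$. So it meets $F$ in a single segment $\{0\le r<1+h\}$, with $|h|\le2\eta$. Then
$$
u(\theta)=(1+O(\eta))\,h,\qquad g(\theta)=\big(\tfrac12+O(\eta)\big)h^2 .
$$
Thus $g\le(\frac12+C\eta)u^2$ outside $Z$, and (8) follows. $\square$

The constant $4$ cannot be increased, as degree-two perturbations of the sphere show. We do not need this fact.

**Lemma 3.** *There are constants $L_s$, $0<s<2$, with $L_s\to\omega$ as $s\to1$, such that every measurable $F\subset B_2$ with $|F|=\omega$ satisfies*
$$
D_s(B)-D_s(F)\le L_s\,W(F).
$$

*Proof.* Let $v_s=|\cdot|^{-s}*1_B$. This function is radial. It is $C^1$ because $\nabla|\cdot|^{-s}$ is locally integrable for $s<2$. Put $L_s=\sup_{B_2}|\nabla v_s|$.

By Newton's theorem, $|\nabla v_1|=\omega\min\{r,r^{-2}\}$, so $L_1=\omega$. By dominated convergence,
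$$
|L_s-L_1|\le\big\|\nabla|\cdot|^{-s}-\nabla|\cdot|^{-1}\big\|_{L^1(B_3)}\to0\qquad(s\to1).
$$

Expanding $1_F=1_B+f$ gives
$$
D_s(F)-D_s(B)=\int v_sf\,dx+\frac12\iint\frac{f(x)f(y)}{|x-y|^s}\,dx\,dy .
$$
The last term is nonnegative, since $|z|^{-s}$ is a positive superposition of Gaussians and hence positive definite. Let $c_s$ be the value of $v_s$ on $\partial B$. Then $|v_s-c_s|\le L_s|r-1|$ on $B_2$. Since $\int f=0$,
$$
\int v_sf\,dx=\int(v_s-c_s)f\,dx\ge-L_sW(F).\qquad\square
$$

## 3. Bounds on minimizers

Let $0<s\le2$ and $m\ge1$. Compare with $\lceil m\rceil\le2m$ equal balls whose mutual distances tend to infinity. Each has volume at most $1$. By (4), each has energy at most $3\omega^{1/3}+\frac12(1+4\pi)<12$. Hence
$$
e_s(m)\le24m. \tag{9}
$$

For a measurable set $A$, let $\operatorname{spt}A$ be the closed set of points $x$ such that $|A\cap B_r(x)|>0$ for all $r>0$. It contains almost every point of $A$.

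**Lemma 4.** *Let $0<s\le2$, and let $E$ be a minimizer of volume $m\ge1$. Let $(A,\Lambda)$ be either $(E,48)$ or $(\mathbb R^3\setminus E,\ m+14)$. Then*
$$
|A\cap B_r(x)|\ge\omega\,(r/3)^3\qquad\text{for }x\in\operatorname{spt}A,\quad 0<r\le1/\Lambda .
$$

*Proof.* Put $w=w(r)=|A\cap B_r(x)|$, so that $0<w<1$ for these radii. We claim that
$$
P(A)\le P(A\setminus B_r(x))+\Lambda w. \tag{10}
$$

If $A=E$, let $G=E\setminus B_r(x)$. By (1), dilating $G$ to volume $m$ multiplies its energy by at most $(1-w/m)^{-2}$. Minimality and (9) give
$$
\mathcal E_s(G)\ge(1-w/m)^2\,\mathcal E_s(E)\ge\mathcal E_s(E)-48w .
$$
Since $D_s(G)\le D_s(E)$, (10) follows.

If $A=\mathbb R^3\setminus E$, let $G=E\cup B_r(x)$. Shrinking $G$ to volume $m$ lowers its energy, so $\mathcal E_s(E)\le\mathcal E_s(G)$. By (4),
$$
D_s(G)-D_s(E)\le\int_{G\setminus E}\int_G\frac{dy\,dz}{|y-z|^s}\le(m+1+4\pi)\,w\le\Lambda w .
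$$
A set and its complement have the same perimeter, so (10) follows again.

Now combine the isoperimetric inequality, (3), (10) and $w\le\omega\Lambda^{-3}$. For a.e. $r\le1/\Lambda$,
$$
3\omega^{1/3}w^{2/3}\le P(A\cap B_r(x))\le2w'+\Lambda w\le2w'+\omega^{1/3}w^{2/3}.
$$
Thus $(w^{1/3})'\ge\omega^{1/3}/3$. Integrating gives the lemma. $\square$

**Lemma 5.** *There are $\varepsilon_1\in(0,1)$ and $d<\infty$ such that, for $|s-1|<\varepsilon_1$, every minimizer $E$ of volume $m\ge1$ satisfies $\operatorname{diam}(\operatorname{spt}E)\le d$.*

*Proof.* Put $\rho=1/48$ and $c=\omega(\rho/3)^3$. Since the harmonic series diverges, we can choose an integer $N$, and then $\varepsilon_1\in(0,1)$, so that
$$
c\sum_{k=1}^N(k+1)^{-s}>48\qquad\text{for }|s-1|<\varepsilon_1 .
$$
Let $K=\operatorname{spt}E$. By Lemma 4, $|E\cap B_\rho(y)|\ge c$ for all $y\in K$. Since $|E|<\infty$, the set $K$ is bounded, and hence compact.

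Suppose that $\operatorname{diam}K>2N$, and let $x\in K$. Then $K$ has a point outside $\overline{B_N(x)}$. We claim that each sphere $\partial B_k(x)$, $k=1,\dots,N$, contains a point $x_k\in K$. Otherwise that sphere would split $E$ into two bounded pieces of positive volume at positive distance. Moving one piece far away would preserve volume and perimeter and strictly lower $D_s$, contradicting minimality.

The balls $B_\rho(x_k)\subset B_{k+1}(x)$ are disjoint. Hence, for every $x\in K$,
$$
\int_E\frac{dy}{|x-y|^s}\ge c\sum_{k=1}^N(k+1)^{-s}>48 .
$$
Integrating over $x\in E$ gives $D_s(E)>24m$, contradicting (9). So $d=2N$ works. $\square$

## 4. Proof of Theorem 1

**Claim.** *If $s$ is close enough to $1$, every minimizer of volume at least $1$ is a ball.*

Suppose not. Then there are $s_j\to1$ and minimizers $E_j$ of $\mathcal E_{s_j}$, of volumes $m_j=\omega R_j^3\ge1$, none of which is a ball. By Lemma 5, we may assume that $\operatorname{diam}E_j\le d$.

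*Step 1: convergence to a ball.* Translate $E_j$ so that the coercive $C^1$ function $z\mapsto\int_{E_j}|x-z|\,dx$ attains its minimum at $z=0$. Then
$$
\int_{E_j}\frac{x}{|x|}\,dx=0. \tag{11}
$$
It follows that $E_j\subset\overline{B_d}$. Indeed, a point $y\in E_j$ with $|y|>d$ would satisfy $x\cdot y>0$ for all $x\in E_j$, contradicting (11).

So the volumes are bounded, and by (9) so are the perimeters. Along a subsequence, $1_{E_j}\to1_E$ in $L^1$ and almost everywhere, and $m_j\to m:=|E|\ge1$.

Let $G$ be any set of finite perimeter and volume $m$, and put $t_j=(m_j/m)^{1/3}$. Lower semicontinuity of perimeter, (1), and dominated convergence with the majorant in (4) give
$$
\mathcal E_1(E)\le\liminf_j\mathcal E_{s_j}(E_j)\le\lim_j\mathcal E_{s_j}(t_jG)=\mathcal E_1(G).
$$
Thus $E$ is a minimizer for $s=1$. By Theorem A, it is a ball, and
$$
m\le m_*(1)<4 .
$$
Passing to the limit in (11) shows that $0$ is a critical point of the strictly convex function $z\mapsto\int_E|x-z|\,dx$. By symmetry, so is the center of $E$. Hence $E=B_R$, where $m=\omega R^3$ and $R_j\to R$.

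*Step 2: confinement to a thin annulus.* Fix a small $\delta>0$. Suppose that $\operatorname{spt}E_j$ has a point with $|x|\ge R+\delta$, or that $\operatorname{spt}(\mathbb R^3\setminus E_j)$ has a point with $|x|\le R-\delta$. Since the $m_j$ are bounded, Lemma 4 applies in $B_\delta(x)$ and gives
$$
|E_j\triangle B_R|\ge\omega(\delta/3)^3 .
$$
This is impossible for large $j$. Hence $B_{R-\delta}\subset E_j\subset B_{R+\delta}$, up to null sets, for all large $j$.

*Step 3: comparison with the ball.* Fix $\kappa\in(m,4)$, and take $\eta$ from Proposition 2. By (11) and Step 2, the sets $F_j=R_j^{-1}E_j$ satisfy (5) for large $j$. Minimality, (1), Proposition 2 and Lemma 3 give
$$
\begin{aligned}
0&\ge R_j^{-2}\big(\mathcal E_{s_j}(E_j)-\mathcal E_{s_j}(B_{R_j})\big)\\
&=P(F_j)-P(B)-R_j^{4-s_j}\big(D_{s_j}(B)-D_{s_j}(F_j)\big)\\
&\ge\big(\kappa-R_j^{4-s_j}L_{s_j}\big)\,W(F_j).
\end{aligned}
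$$
But $R_j^{4-s_j}L_{s_j}\to R^3\omega=m<\kappa$. So $W(F_j)=0$ for large $j$, which means that $E_j$ is a ball. This contradiction proves the Claim.

*Conclusion.* Choose $\varepsilon_0\in(0,1)$ so that, for $|s-1|<\varepsilon_0$, the Claim holds and $m_*(s)>1$. Fix such an $s$.

- Let $m>m_*(s)$. A minimizer would be a ball by the Claim. However, separating two balls of volume $m/2$ and using (2) gives $e_s(m)\le2b_s(m/2)<b_s(m)$. So there is no minimizer.

- Let $1\le m\le m_*(s)$. A minimizer exists by Theorem B. By the Claim and translation invariance, the minimizers are exactly the balls of volume $m$.

- Let $0<m<1$, and put $t=m^{1/3}$. Write a competitor of finite perimeter as $tG$ with $|G|=1$, and let $B'$ be a ball of volume $1$. By (1),
$$
\mathcal E_s(tG)-\mathcal E_s(tB')=t^{6-s}\big(\mathcal E_s(G)-\mathcal E_s(B')\big)+(t^2-t^{6-s})\big(P(G)-P(B')\big).
$$
The first term is nonnegative by the previous case. Since $t^2>t^{6-s}$, the isoperimetric inequality shows that the second is nonnegative and vanishes only if $G$ is a ball. So the minimizers are again exactly the balls of volume $m$.

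In particular, $e_s(m)=b_s(m)$ if and only if $m\le m_*(s)$. This proves Theorem 1. $\blacksquare$
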